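# Distributed Graph Clustering and Sparsification with Fewer Edges and Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zanetti showed that a graph with $k$ clusters can be sparsified, in a constant number of distributed rounds, to $O(n\log n/\lambda_{k+1})$ edges while the conductance of each cluster grows by a factor $O(k)$. In this paper we reduce the number of edges to $O(n(\log n/\lambda_{k+1})^{1/r})$ for every fixed $r$, using $O(r)$ rounds and the same order of communication. With longer messages the same size suffices for a two-sided spectral guarantee, in which the factor $k$ does not appear. We prove that the exponent $\Theta(1/r)$ is optimal when $\lambda_{k+1}\le(\log n)^{-\Omega(1)}$, and that linear size is unattainable in a constant number of rounds even for constant $\lambda_{k+1}$.

We also improve their distributed clustering algorithm. A constant gap now suffices for clusters of arbitrary sizes, and the number of rounds scales with $1/\sqrt{\lambda_{k+1}}$ instead of $1/\lambda_{k+1}$, which is optimal.

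**Keywords:** graph clustering, graph sparsification, distributed computing

## 1 Introduction

Large networks often decompose into clusters: groups of nodes that are well connected internally and only weakly attached to each other. When no single site stores the network, its nodes have to find these groups by talking to their neighbours. Sun and Zanetti [SZ19] proposed to do this in two stages, by first discarding most edges in a constant number of rounds and then running an averaging process on the remaining graph. We study how many edges the first stage has to keep, and how many rounds the second stage needs.

### 1.1 Structure of Clusters

Let $G=(V,E,w)$ be an undirected weighted graph with $n$ nodes. The volume $\operatorname{vol}(S)$ of $S\subseteq V$ is the sum of the weighted degrees of its nodes, and its conductance is $\phi_G(S)\triangleq w(S,V\setminus S)/\operatorname{vol}(S)$. Let $0=\lambda_1\le\dots\le\lambda_n\le2$ be the eigenvalues of the normalised Laplacian. Following Peng et al. [PSZ15], define
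$$\rho(k)\triangleq\min_{\text{partition }A_1,\dots,A_k}\ \max_i\phi_G(A_i),\qquad \Upsilon_G(k)\triangleq\frac{\lambda_{k+1}}{\rho(k)}.$$
We fix a partition $S_1,\dots,S_k$ attaining $\rho(k)$, and call its parts the *clusters*.

Two theorems are proved in [SZ19].

- Given $\tau\ge C/\lambda_{k+1}$, one can compute in $O(1)$ rounds a subgraph $H$ with $O(n\tau\log n)$ edges such that $\phi_H(S_i)=O(k\,\phi_G(S_i))$ and $\Upsilon_H(k)=\Omega(\Upsilon_G(k)/k)$. The total communication is $O(n\tau\log n)$ words.
- If every cluster has volume at least $\beta\operatorname{vol}(V)$ and $\Upsilon_G(k)=\omega(k^4\log^2(1/\beta)+\log n)$, then all but $o(\operatorname{vol}(V))$ of the volume can be labelled correctly. This takes $O(\log n/\lambda_{k+1})$ rounds with messages of $O(\beta^{-1}\log\beta^{-1})$ words.

### 1.2 Our Results

Our first result replaces the average degree $\tau\log n$ by an arbitrarily small power of it. For constant $r$, all the other guarantees of the sparsification theorem of [SZ19] are retained.

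**Theorem 1.1.** *Let $r\ge1$ be an integer and $\tau\ge50/\lambda_{k+1}$. There is an $O(r)$-round algorithm with messages of $O(1)$ words that, with probability greater than $0.99$, computes a reweighted subgraph $H$ with $O(rn(\tau\log n)^{1/r})$ edges such that the following holds:*

1. *$\lambda_{k+1}(H)=\Omega(\lambda_{k+1}/r^2)$ and $\Upsilon_H(k)=\Omega(\Upsilon_G(k)/(r^4k))$;*
2. *$\phi_H(S_i)=O(r^2k\,\phi_G(S_i))$ for every $1\le i\le k$;*
3. *the total communication is $O(rn\tau\log n)$ words.*

Our second result removes the factor $k$ when messages may be long. Write $L_G(x)\triangleq\sum_{\{u,v\}\in E}w(u,v)(x_u-x_v)^2$ and $\|x\|_G^2\triangleq\sum_vd_vx_v^2$, where $d_v$ is the weighted degree.

**Theorem 1.2.** *For every $r\ge1$ there is a constant $C_r$ and an $O(r)$-round algorithm with unbounded messages that, given any graph $G$ and any $\tau\ge2$, computes a reweighted subgraph $H$ with the following property. With probability greater than $0.99$, $H$ has at most $C_rn(\tau\log n)^{1/r}$ edges, and every $x\in\mathbb R^V$ satisfies*
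$$L_G(x)\le C_r\big(L_H(x)+\|x\|_G^2/\tau\big),\qquad L_H(x)\le C_r\big(L_G(x)+\|x\|_G^2/\tau\big).\tag{1.1}$$
*In particular, with constants depending only on $r$:*

1. *if $\tau\ge4C_r/\lambda_{k+1}$, then $\lambda_{k+1}(H)=\Theta(\lambda_{k+1})$, and $\phi_H(S)=O(\phi_G(S)+1/\tau)$ for all $S$;*
2. *if in addition $\tau\ge2C_r/\rho(k)$, then $\Upsilon_H(k)=\Theta(\Upsilon_G(k))$.*

We complement these results with lower bounds. Any sparsifier with $\lambda_{k+1}(H)>0$ has at most $k$ connected components, and this weak requirement is all we use.

**Theorem 1.3.** *There is a constant $c>0$ such that the following holds for every $r\ge1$. Suppose an $r$-round algorithm with unbounded messages returns, on every unweighted $n$-node graph with $\lambda_{k+1}\ge\lambda$ and with probability at least $0.99$, a spanning subgraph with at most $k$ components and at most $n\Delta$ edges.*

1. *For $k=2$, every sufficiently small $\lambda$ and every $N\ge1/\lambda$, there is $n\in[N,N^{1/c}]$ for which necessarily $\Delta\ge\lambda^{-c/r}$.*
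2. *For $\lambda=1/20$ and infinitely many $n$, there is $k$ for which necessarily $\Delta\ge(\log\log n)^{c/r}$.*

Hence, for $\lambda\le(\log n)^{-\Omega(1)}$, the optimal size in $\Theta(r)$ rounds is $n(\log n/\lambda)^{\Theta(1/r)}$. For constant $\lambda$, we leave open whether the base of the power is $\log n$ or as small as $\log\log n$.

We now turn to clustering. Every node outputs a label. The *misclassified volume* is the least volume of nodes whose label differs from that of their cluster, over all ways of giving the clusters distinct labels.

**Theorem 1.4.** *There is a constant $\varepsilon_0>0$ with the following property. Let $1\le b\le k$ satisfy $\operatorname{vol}(S_i)\le b\operatorname{vol}(V)/k$ for all $i$; the value $b=k$ is always valid. Let $0<\lambda\le\lambda_{k+1}$, let $\max\{\rho(k)/\lambda,n^{-2}\}\le\varepsilon\le\varepsilon_0$, and let $0\le T\le\lceil\log_2b\rceil$ be an integer. There is an algorithm that, given these parameters and $n,k,\operatorname{vol}(V)$, finishes in*
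$$O\left(\frac{\log n+T\log((T+1)/\varepsilon)}{\sqrt\lambda}\right)$$
*rounds with messages of $O((T+1)\log(2k))$ words. With probability greater than $0.99$, the misclassified volume is $O(\varepsilon(1+2^{-T}b))\operatorname{vol}(V)$.*

Take $\lambda=\Theta(\lambda_{k+1})$. With $T=0$, the condition $\Upsilon_G(k)=\omega(k)$ already gives error $o(\operatorname{vol}(V))$ in $O(\log n/\sqrt{\lambda_{k+1}})$ rounds. This improves the gap, the number of rounds and the message size of [SZ19] simultaneously.

With $T=\lceil\log_2b\rceil$, the error is $O(\varepsilon)\operatorname{vol}(V)$, so a constant gap suffices. The number of rounds remains $O(\log n/\sqrt\lambda)$ if $b=O(1)$, and also if $\varepsilon\ge1/\log n$ and $k\le n^{1/\log\log n}$. This is optimal by the next theorem. For $\varepsilon\ge1/\log n$ and arbitrary $k$, our bounds differ by a factor $O(\log\log n)$.

**Theorem 1.5.** *There is a constant $c>0$ such that, for every large $n$ and every $\lambda\in[1/n,c]$, some graph with $\Theta(n)$ nodes, two clusters of equal volume, $\rho(2)=0$ and $\lambda_3\ge\lambda$ has the following property. Achieving misclassified volume at most $\operatorname{vol}(V)/100$ with probability $0.99$ requires $\Omega(\log n/\sqrt\lambda)$ rounds, even with unbounded messages.*

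### 1.3 Related Work

The sampling scheme of [SZ19] has been adapted to similarity graphs by Macgregor and Sun [MS23], and to dynamic graphs by Laenen and Sun [LS24]. He et al. [HDK25] analyse uniform sampling. All of these sample at least $n\log n$ edges.

Kapralov and Panigrahy [KP12], Koutis and Xu [KX16], and Baumann and Zöcklein [BZ26] obtain spectral sparsifiers from spanners or low-diameter decompositions. Their approximation guarantee is stronger than ours, but they need logarithmic radius to reach $n\operatorname{poly}\log n$ edges. Becchetti et al. [BCN+20] find a bounded-degree expander inside a dense regular expander in $O(\log n)$ rounds. Additive errors similar to those in (1.1) are studied in [CKLV18, BST19].

Our sparsifiers borrow the level-by-level cluster growing of Baswana and Sen [BS07], and the idea of bounding the expected load of a random embedding from Räcke [Räc08]. The new points are to grow the clusters so that the expected load of each edge stays proportional to its weight, and to stop once they have about $\tau\log n$ nodes on average. Part 1 of Theorem 1.3 adapts the high-girth argument of Derbel et al. [DGPV08].

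For clustering, Macgregor and Sun [MS22] show that centralised spectral clustering needs only a constant gap when the clusters are almost balanced. Polynomial filters have been used for distributed signal processing [SVF11], and filtered random vectors for centralised clustering [TPGV16, Mac23]. Maus and de Vos [MdV25] estimate eigenvalues by a distributed power method. To handle unbalanced clusters we combine filtering with a locally computed penalty. Our bound on distances inside a cluster uses the polynomial method of [CFM94].

### 1.4 Organisation

Section 2 fixes the model and proves a sampling lemma. Theorems 1.1 and 1.2 are proved in Sections 3 and 4, and Theorem 1.4 in Section 5. Section 6 contains the lower bounds.

## 2 Preliminaries

Graphs have no loops or isolated nodes. Computation proceeds in synchronous rounds. Each node knows its incident edges and the stated parameters, has private coins, and has a distinct identifier in $\{1,\dots,n^3\}$. As in [SZ19], a word can hold a real number.

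We write $w_e$ for the weight of an edge $e$, and use the notation $L_F(x)$ for any weighted edge set $F$. The eigenvalues $\lambda_j$ are the Courant–Fischer values of the quotient $L_G(x)/\|x\|_G^2$. For $\tau\ge2$ we set
$$M\triangleq C_0\,\tau\log n,$$
where $C_0$ is a large constant. *With high probability* means with probability at least $1-n^{-C}$, where $C$ can be made arbitrarily large by increasing $C_0$.

We use the following standard concentration inequalities.

**Lemma 2.1 (Chernoff bounds).** *Let $X$ be a sum of adapted random variables in $[0,\iota]$ whose conditional means are deterministic, and let $\mu\ge\mathbf E[X]$. Then, for all $s>0$,*
$$\mathbf P[X\ge\mathbf EX+\mu]\le e^{-\mu/(3\iota)},\quad \mathbf P[X\le\mathbf EX-\mu/2]\le e^{-\mu/(8\iota)},\quad \mathbf P[X\ge s]\le(e\,\mathbf EX/s)^{s/\iota}.$$

**Lemma 2.2 (Matrix Freedman inequality, [Tro11]).** *Let $D_1,D_2,\dots$ be a finite martingale difference sequence of symmetric matrices of dimension at most $n$. Suppose that always $\|D_i\|\le R$ and $\|\sum_i\mathbf E[D_i^2\mid\text{past}]\|\le\sigma^2$. Then*
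$$\mathbf P\Big[\big\|\textstyle\sum_iD_i\big\|\ge t\Big]\le2n\exp\Big(-\frac{t^2/2}{\sigma^2+Rt/3}\Big).$$

Let $F$ be an ordered set of edges, with numbers $p_e\in(0,1]$. A *$p$-sample* $\widehat F$ of $F$ assigns random weights $\widehat w_e\in[0,w_e/p_e]$ so that $\widehat w_e$ has mean $w_e$ conditionally on the randomness used for earlier edges. If $p_e=1$, this forces $\widehat w_e=w_e$.

A *smoothing* consists of numbers $a(v)\ge0$ and, for every $v$ with $a(v)>0$, a probability vector $\mu_v$ on $V$. Given a smoothing and $x\in\mathbb R^V$, we define
$$m_c\triangleq\sum_va(v)\mu_v(c),\qquad\kappa_v\triangleq\sum_{c:\,m_c>0}\frac{\mu_v(c)^2}{m_c},\qquad y_v\triangleq\sum_c\mu_v(c)x_c,$$
$$\mathcal S(x)\triangleq\sum_va(v)\sum_c\mu_v(c)(x_v-x_c)^2 .$$
Since $x_c^2\le2x_v^2+2(x_v-x_c)^2$, we have
$$\sum_cm_cx_c^2\le2\sum_va(v)x_v^2+2\mathcal S(x).\tag{2.1}$$
By Jensen's inequality, $\sum_va(v)(x_v-y_v)^2\le\mathcal S(x)$. Hence, if every $v$ has weighted degree at most $Ca(v)$ in $F$, then
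$$L_F(x)\le3L_F(y)+3C\mathcal S(x),\qquad L_F(y)\le3L_F(x)+3C\mathcal S(x).\tag{2.2}$$

**Lemma 2.3.** *Fix a smoothing, and an edge set $F$ in which every $v$ has weighted degree at most $a(v)$. Let $\widehat F$ be a $p$-sample with $p_e\ge\min\{1,Mw_e(\kappa_u+\kappa_v)\}$ for all $e=\{u,v\}\in F$. With high probability, every $x$ satisfies*
$$|L_{\widehat F}(y)-L_F(y)|\le\frac12L_F(y)+\frac1{2\tau}\sum_cm_cx_c^2.\tag{2.3}$$

*Proof.* We work on the coordinates with $m_c>0$. Put $b_e=\mu_u-\mu_v$, and let
$$N=\sum_{e\in F}w_eb_eb_e^\intercal+\tau^{-1}\operatorname{diag}(m),\qquad X_e=\widehat w_e\,N^{-1/2}b_eb_e^\intercal N^{-1/2}.$$
Edges with $p_e=1$ cause no error. For the other edges, $\|X_e\|\le(w_e/p_e)\,\tau(\kappa_u+\kappa_v)\le R$, where $R=1/(C_0\log n)$. Since $X_e^2\preceq RX_e$ and $\sum_e\mathbf E X_e\preceq I$, Lemma 2.2 applies to $X_e-\mathbf EX_e$ with $\sigma^2=R$. Taking $t=1/2$ gives (2.3). ∎

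## 3 Cluster-Preserving Sparsifiers

In this section we prove Theorem 1.1. Degree-based sampling spends $M$ edges per node. If the nodes were first merged into $n/M$ groups, it would spend only $n$ edges in total. We build such groups in $r$ levels, reducing their number by a factor $M^{1/r}$ each time. The edges that hold a group together receive large weights. We choose these edges at random so that the *expected* weight of every edge stays proportional to its original weight.

### 3.1 Algorithm Description

Let $\Delta\triangleq M^{1/r}$. The algorithm has four steps, the first of which is the scheme of [SZ19].

**The Sampling step.** Every node $u$ marks each incident edge $e$ independently with probability $\min\{1,2Mw_e/d_u\}$. An edge marked by at least one endpoint is kept, and its weight is divided by the probability of this event. Call the result $G_0=(V,E_0)$. In the remaining steps, $w$ denotes the weights of $G_0$.

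**The Growing step.** Every node tosses $r$ coins, each showing heads with probability $1/\Delta$. We construct sets $E_0\supseteq E_1\supseteq\dots\supseteq E_r$, and write $a_j(v)$ for the weighted degree of $v$ in $E_j$. Every $v$ with $a_j(v)>0$ has a *centre* $c_j(v)$, starting from $c_0(v)=v$. At level $j=1,\dots,r$, node $v$ proceeds as follows.

1. It splits its edges $\{v,u\}\in E_{j-1}$ into *bundles* according to $c_{j-1}(u)$. In each bundle $B$ it picks a *representative* $\{v,u_B\}$ with probability proportional to weight.
2. It draws bundles without replacement, with probabilities proportional to their total weights. It stops when it draws a bundle whose centre has heads on its $j$th coin, or when no bundle is left. It *retires* all edges of the drawn bundles.
3. If it found such a bundle $B$, it sets $\pi_j(v)=u_B$ and $c_j(v)=c_{j-1}(u_B)$.

The set $E_j$ consists of the edges of $E_{j-1}$ retired by neither endpoint. Following $\pi_j,\pi_{j-1},\dots,\pi_1$ from $v$ gives a walk $\Gamma_j(v)$ of length $j$ ending at $c_j(v)$.

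**The Contracting step.** Consider the smoothing with $a=a_r$ in which $\mu_v$ is the point mass at $c_r(v)$, so that $\kappa_v=1/m_{c_r(v)}$. Let $F$ be the set of edges of $E_r$ whose endpoints have different centres. Each $e=\{u,v\}\in F$ is selected independently with probability $p_e=\min\{1,Mw_e(\kappa_u+\kappa_v)\}$, and then has weight $\widehat w_e=w_e/p_e$.

**The Routing step.** The output $H$ is the sum of the following weighted walks. A walk of weight $\omega$ adds $\omega$ to an edge each time it traverses it.

- (a) For each edge $e=\{v,u\}$ retired by $v$ at level $j$ in a bundle $B$, a walk of weight $w_e$. It goes from $v$ to $u_B$, follows $\Gamma_{j-1}(u_B)$, and then follows $\Gamma_{j-1}(u)$ backwards to $u$.
- (b) For each $v$ with $a_r(v)>0$, the walk $\Gamma_r(v)$ with weight $a_r(v)$.
- (c) For each selected edge $e=\{u,v\}$, the walk of weight $\widehat w_e$ from $c_r(u)$ to $c_r(v)$ formed by $\Gamma_r(u)$ reversed, $e$, and $\Gamma_r(v)$.

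### 3.2 Analysis of the Algorithm

The proof has two parts: we first bound the expected weight of each edge in $H$, and then bound $L_H$ from below.

We have $\mathbf E|E_0|\le2nM$. Apply Lemma 2.3 with $a(v)=d_v$ and $\mu_v$ the point mass at $v$. It shows that, with high probability,
$$|L_{G_0}(x)-L_G(x)|\le\tfrac12L_G(x)+\tfrac1{2\tau}\|x\|_G^2\quad\text{for all }x.\tag{3.1}$$
Taking for $x$ the indicator of a node gives $d_v/4\le a_0(v)\le2d_v$.

**Lemma 3.1.** *The expected weight of any edge in $H$ is $O(r^2)$ times its weight in $G$.*

*Proof.* The Sampling step is unbiased, so we may condition on $G_0$. Let $\mathbf E_j$ denote expectation given the first $j$ levels, including only the first $j$ coins of each node. Fix $e=\{v,u\}\in E_{j-1}$, and let $B$ be the bundle of $v$ containing $e$. Then
$$\mathbf E_{j-1}\big[w(B)\mathbf 1_{u_B=u}\big]=w_e,\qquad\mathbf E_{j-1}\big[a_j(v)\mathbf 1_{\pi_j(v)=u}\big]\le w_e.\tag{3.2}$$
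The first identity is immediate. For the second, suppose $v$ makes an $i$th draw, and let $W$ be the total weight of the bundles still available. The draw produces the representative $e$ with probability at most $w_e/W$. The corresponding coin shows heads with probability $1/\Delta$, and in that case $a_j(v)\le W$. The $i$th draw takes place with probability at most $(1-1/\Delta)^{i-1}$, and summing over $i$ proves the inequality.

The walks (a)–(c) are assembled from pieces $\Gamma_i(\cdot)$ and single connecting edges. Let $z_j(v)$ be the total weight of the pieces that visit $v$ with exactly $j$ steps left to the centre. Then $z_r(v)$ is $a_r(v)$ plus the weight of the selected edges at $v$, and
$$z_{j-1}(u)=o_{j-1}(u)+\sum_{v:\,\pi_j(v)=u}z_j(v).\tag{3.3}$$
Here $o_{j-1}(u)$ is the total weight of the pieces $\Gamma_{j-1}(u)$ in walks (a) of level $j$. Node $u$ starts such a piece either as the other endpoint of a retired edge, or as $u_B$. By (3.2), $\mathbf E_{j-1}[o_{j-1}(u)]\le2a_{j-1}(u)$.

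Since $\mathbf E_r[z_r(v)]\le2a_r(v)$, downward induction using (3.2) and (3.3) gives
$$\mathbf E_j[z_j(v)]\le2(r-j+1)\,a_j(v).$$
At level $j$, node $v$ adds $w(B)$ to the representative of each drawn bundle $B$, and adds $z_j(v)$ to $\{v,\pi_j(v)\}$. By (3.2), the expected amount it adds to $e$ is $O(r)w_e$. We sum over both endpoints and all levels, and add at most $w_e$ for the Contracting step. ∎

**Lemma 3.2.** *With high probability, every $v$ has degree at least $d_v/4$ in $H$, and every $x$ satisfies*
$$L_G(x)\le O(r)L_H(x)+\frac{25}\tau\|x\|_G^2,\qquad\|x\|_H^2\le O(r)\|x\|_G^2+O(r^2)L_H(x).$$

*Proof.* Assume (3.1), and (2.3) for the Contracting step. Node $v$ is an end of walks (a) and (b) of total weight at least $a_0(v)$, which proves the degree bound.

Every walk $P$ has length at most $2r+1$. If its weight is $\omega$, then any two nodes $s,t$ on it satisfy
$$\omega(x_s-x_t)^2\le(2r+1)L_P(x)\tag{3.4}$$
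by the Cauchy–Schwarz inequality. Applying this to the two ends of every walk gives
$$L_{E_0\setminus E_r}(x)+\mathcal S(x)+L_{\widehat F}(y)\le(2r+1)L_H(x).\tag{3.5}$$
Since $L_{E_r}(y)=L_F(y)$, inequalities (2.1)–(2.3) yield
$$L_{E_r}(x)\le3L_F(y)+3\mathcal S(x)\le6L_{\widehat F}(y)+6\mathcal S(x)+\frac{12}\tau\|x\|_G^2.$$
By (3.1) we have $L_G(x)\le2L_{G_0}(x)+\|x\|_G^2/\tau$, and the first inequality follows.

By (3.4), a walk $P$ of weight $\omega$ starting at $s$ contributes at most $O(r)\,\omega x_s^2+O(r^2)L_P(x)$ to $\|x\|_H^2$. The walks (a) and (b) starting at $v$ have total weight at most $a_0(v)\le2d_v$. The walks (c) starting at a centre $c$ have total weight at most $2m_c$, by (2.3) applied to the indicator of $c$. Hence
$$\|x\|_H^2\le O(r)\Big(\|x\|_G^2+\sum_cm_cx_c^2\Big)+O(r^2)L_H(x),$$
and (2.1) and (3.5) finish the proof. ∎

*Proof of Theorem 1.1.* There is a subspace of dimension $n-k$ on which $L_G(x)\ge\lambda_{k+1}\|x\|_G^2$. Since $25/\tau\le\lambda_{k+1}/2$, Lemma 3.2 gives $\|x\|_G^2=O(r/\lambda_{k+1})L_H(x)$ on this subspace, and hence $\|x\|_H^2=O(r^2/\lambda_{k+1})L_H(x)$. By the Courant–Fischer theorem, $\lambda_{k+1}(H)=\Omega(\lambda_{k+1}/r^2)$.

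By Lemma 3.1, Markov's inequality and a union bound, with probability $0.999$ the weight leaving every $S_i$ grows by a factor $O(r^2k)$. Volumes shrink by a factor of at most $4$. This proves the bounds on $\phi_H(S_i)$ and $\Upsilon_H(k)$.

Every edge of $H$ is either the representative of a drawn bundle or a selected edge. A node draws at most $\Delta$ bundles per level in expectation. Moreover, $\sum_{e\in F}p_e$ is at most $M$ times the number of centres at level $r$. Such a centre has $r$ heads, so their expected number is at most $n/M$. Thus $H$ has at most $rn\Delta+n$ edges in expectation.

It remains to implement the algorithm. The Sampling step takes two rounds and uses only marked edges. Each level takes $O(1)$ rounds, since the identifier of a centre travels together with its number of initial heads. The sums $m_c$ are collected along the pointers $\pi_r,\dots,\pi_1$ and sent back in $2r$ rounds. The weights of $H$ are computed from (3.3) in $O(r)$ further rounds. All messages have $O(1)$ words and travel along $E_0$, so the expected communication is $O(rnM)$ words. Markov's inequality completes the proof. ∎

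## 4 Removing the Factor $k$

In this section we prove Theorem 1.2, and constants may depend on $r$. In Section 3 an edge can receive a very large weight, so the upper bound on $L_H$ holds only in expectation. We now replace the centre of a node by a *distribution* over centres, and never let a degree grow by more than a constant factor.

### 4.1 Algorithm Description

We use the theorem of Batson, Spielman and Srivastava [BSS12]: every weighted graph $F$ on $N$ nodes has a reweighted subgraph $F^\star$ with $O(N)$ edges such that $L_F\le L_{F^\star}\le2L_F$.

The algorithm starts with the Sampling step, and $w$ again denotes the weights of $G_0$. Put $\Delta=M^{1/r}$, $\theta_j=\Delta^{-j}$, $K=2\ln M$, and $\Lambda=C_1\Delta\log M$ for a large constant $C_1$. We need two subroutines.

**Capped sampling.** The input is an edge set $F$ with weighted degrees $a(\cdot)$, and numbers $\kappa_v\ge0$. Let
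$$p_e=\min\Big\{1,\ w_e\sum_{v\in e}\big(\Lambda/a(v)+M\kappa_v\big)\Big\}.$$
Each edge independently *proposes* the weight $w_e/p_e$ with probability $p_e$, and $0$ otherwise. Order the edges by the identifiers of their endpoints. An edge is *blocked* if, at one of its endpoints $v$, the proposals of earlier edges sum to more than $2a(v)$. A blocked edge gets $\widehat w_e=w_e$, and any other edge gets its proposal.

**Level $j$.** The input is an edge set $F$ with weighted degrees $a(\cdot)$, and probability vectors $\mu_u$ whose entries are at most $\theta_{j-1}$. Put $t=\theta_j/14$.

1. Each node $v$ forms the vector $b_v=\sum_{\{u,v\}\in F}w(u,v)\mu_u$. Let $\alpha_v\ge0$ be the largest solution of
$$\sum_c\min\{b_v(c),t\alpha\}=\alpha,$$
and let $Z_v=\{c:b_v(c)>t\alpha_v\}$. Node $v$ *covers* the edge $\{u,v\}$ if $\mu_u(Z_v)\ge1/2$. Let $F'$ be the set of edges covered by neither endpoint, and let $a'$ be its degrees.
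2. Each node $c$ draws a fresh uniform $U_c\in[0,1]$. An edge $\{u,v\}$ covered by $v$ joins the *group* of some $c\in Z_v$ with $U_c\le K\mu_u(c)$, if there is one. Each edge joins at most one group. Every $c$ sparsifies its group by [BSS12] and adds the result to $H$. Covered edges without a group are added to $H$ unchanged.
3. In an *exact* level, $\widehat w=w$ on $F$. In a *sampled* level, $\widehat w=w$ on $F\setminus F'$, while on $F'$ it is a capped sample, which is added to $H$. Let $\widehat b_v=\sum_{\{u,v\}\in F}\widehat w(u,v)\mu_u$.
4. Each $v$ with $a'(v)>0$ defines $Y_v(c)=\min\{1,t\alpha_v/b_v(c)\}\,\widehat b_v(c)$ on the support of $b_v$. If $\sum_cY_v(c)\ge\alpha_v/2$ and $\max_cY_v(c)\le7t\alpha_v$, it sets $\mu'_v=Y_v/\sum_cY_v(c)$. Otherwise $v$ *fails*, and its edges in $F'$ are moved to $H$ with their weights $w$.

The level outputs the remaining edges of $F'$ and the vectors $\mu'_v$. The entries of these vectors are at most $14t=\theta_j$.

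The algorithm consists of two phases and a final sample. Each phase starts with $\mu_v$ equal to the point mass at $v$.

- **Phase I** runs exact levels $1,\dots,r$ on $E_0$. Its output is an edge set $F^{\rm I}$ and a smoothing whose $a(\cdot)$ are the degrees of $F^{\rm I}$. We denote the associated quantities by $\kappa^{\rm I}$ and $\mathcal S^{\rm I}$.
- **Phase II** runs sampled levels $1,\dots,r$ on $F^{\rm I}$, using $\kappa^{\rm I}$ in every capped sample. It produces $F^{\rm II}$, $\kappa^{\rm II}$ and $\mathcal S^{\rm II}$.
- Finally, a capped sample of $F^{\rm II}$, using $\kappa^{\rm I}+\kappa^{\rm II}$, is added to $H$.

### 4.2 Analysis of the Algorithm

Phase I builds a smoothing whose cost $\mathcal S^{\rm I}$ is controlled by $G$, and this gives the upper bound on $L_H$. Phase II builds one whose cost is controlled by $H$, and this gives the lower bound. We first analyse the subroutines.

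**Lemma 4.1.** *A capped sample is a $p$-sample in which every $v$ has degree at most $4a(v)$. Each edge is blocked with probability at most $2e^{-\Lambda/3}$.*

*Proof.* Whether an edge is blocked depends only on earlier proposals, so we have a $p$-sample. A proposal at $v$ either equals $w_e$ surely, or is at most $a(v)/\Lambda$. Hence the unblocked edges at $v$ have total weight at most $3a(v)$, and the blocked ones at most $a(v)$. Blocking at $v$ requires the random proposals at $v$ to exceed their mean by $a(v)$, and Lemma 2.1 bounds the probability of this event. ∎

**Lemma 4.2.** *For any input to a level, the following holds.*

1. *The groups have $O(n\Delta\log M)$ nodes in total, in expectation. A covered edge has no group with probability at most $1/M$.*
2. *A node fails with probability at most $1/M$.*
3. *The input and output smoothings satisfy $\mathcal S'(x)\le16L_{\widehat F}(x)+32\mathcal S(x)$, where $\widehat F$ is $F$ with weights $\widehat w$.*

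*Proof.* We have $|Z_v|\le1/t$. For $\alpha_v>0$ this follows from the equation defining $\alpha_v$. For $\alpha_v=0$, a support of size at least $1/t$ would give that equation a positive solution. The same equation gives $b_v(V\setminus Z_v)\le\alpha_v$. Each edge not covered by $v$ contributes at least half of its weight to this sum, so
$$a'(v)\le2\alpha_v.\tag{4.1}$$

(1) A node $v$ appears in the group of $c$ only if $U_c\le K\mu_v(c)$, or if $c\in Z_v$ and $U_c\le K\theta_{j-1}$. It therefore appears in at most $K+K\theta_{j-1}/t=K+14K\Delta$ groups in expectation. An edge $\{u,v\}$ covered by $v$ finds no group with probability at most $e^{-K\mu_u(Z_v)}\le1/M$.

(2) We have $\mathbf E\,Y_v(c)=\min\{b_v(c),t\alpha_v\}$, and these values sum to $\alpha_v$. In particular, no node fails in an exact level.

In a sampled level, (4.1) shows that each random weight at $v$ is at most $2\alpha_v/\Lambda$. By Lemma 2.1, $\sum_cY_v(c)<\alpha_v/2$ has probability at most $e^{-\Lambda/16}$. Each random term of $Y_v(c)$ is at most $2\alpha_v\theta_{j-1}/\Lambda=t\alpha_v/N$, where $N=\Lambda/(28\Delta)$. If $Y_v(c)>7t\alpha_v$, the random terms sum to more than $6t\alpha_v$. By Lemma 2.1, this has probability at most
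$$\Big(\frac{e\,\mathbf EY_v(c)}{6t\alpha_v}\Big)^{6N}\le2^{-6N}\,\frac{\mathbf EY_v(c)}{t\alpha_v}.$$
The sum over $c$ is $2^{-6N}/t\le14M\cdot2^{-6N}$. For large $C_1$, the total failure probability is at most $1/M$.

(3) If $v$ does not fail, then (4.1) gives $a'(v)\mu'_v\le4Y_v\le4\widehat b_v$ entrywise. Therefore
$$\mathcal S'(x)\le8\sum_v\sum_{u:\{u,v\}\in F}\widehat w(u,v)\Big((x_v-x_u)^2+\sum_c\mu_u(c)(x_u-x_c)^2\Big).$$
By Lemma 4.1 the degree of $u$ in $\widehat F$ is at most $4a(u)$, and the claim follows. ∎

*Proof of Theorem 1.2.* **Rounds.** At level $j$, the vector $\mu'_v$ and the set $Z_v$ are supported within distance $j$ of $v$. Steps 1, 3 and 4 take $O(1)$ rounds. Step 2 does not affect later levels, so it can be performed for all levels at the end, in $O(r)$ rounds. Computing $\kappa^{\rm I}$ and $\kappa^{\rm II}$ also takes $O(r)$ rounds.

**Size.** The smoothing produced by either phase satisfies
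$$\sum_va(v)\kappa_v=\sum_{c:\,m_c>0}\frac1{m_c}\sum_va(v)\mu_v(c)^2\le n\theta_r=n/M.$$
So each capped sample has $\sum_ep_e\le n\Lambda+2n$. In each level, and in the final sample, an edge is blocked, left without a group, or incident to a failed node with probability $O(1/M)$. Since $\mathbf E|E_0|\le2nM$, the expected size of $H$ is $O(nM^{1/r}\log M)$. Running the algorithm with $2r$ in place of $r$ and applying Markov's inequality gives the stated size.

From now on we assume (3.1), and (2.3) for every capped sample with the smoothing of Phase I. We also assume (2.3) for the final sample with the smoothing of Phase II. Each of these smoothings is fixed before the sample in question is drawn, so all these events hold with high probability.

**Upper bound.** By Lemma 4.2(3), $\mathcal S^{\rm I}=O(L_{G_0})$. Let $\widehat F$ be a capped sample of a set $F\subseteq F^{\rm I}$. By Lemma 4.1 and (2.1)–(2.3),
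$$L_{\widehat F}(x)=O\big(L_F(x)+\mathcal S^{\rm I}(x)+\|x\|_G^2/\tau\big).$$
There are $O(r)$ such samples, and the rest of $H$ contributes at most $2L_{G_0}(x)$. With (3.1), this proves the second inequality in (1.1).

**Lower bound.** Every edge of $E_0\setminus F^{\rm II}$ belongs to a group or is added unchanged, so $L_{E_0\setminus F^{\rm II}}\le L_H$. In a sampled level, the set $\widehat F$ of Lemma 4.2(3) consists of covered edges and of a sample added to $H$. Hence $\mathcal S^{\rm II}=O(L_H)$. Applying Lemma 4.1 and (2.1)–(2.3) to the final sample gives
$$L_{F^{\rm II}}(x)=O\big(L_H(x)+\mathcal S^{\rm II}(x)+\|x\|_G^2/\tau\big).$$
With (3.1), this proves the first inequality in (1.1).

**Consequences.** Let $\tau\ge4C_r/\lambda_{k+1}\ge2C_r$. Applied to indicators of nodes, (1.1) shows that all degrees are preserved up to constant factors. Statement 1 then follows from the Courant–Fischer theorem and from (1.1) for indicators of sets. If also $\tau\ge2C_r/\rho(k)$, then $\phi_H(S_i)=O(\rho(k))$ for all $i$. Moreover, every $k$-way partition has a part $S$ with $\phi_G(S)\ge\rho(k)$, and for this part (1.1) gives $\phi_H(S)=\Omega(\rho(k))$. So $\rho(k)$ is preserved up to a constant factor, which proves statement 2. ∎

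## 5 Distributed Graph Clustering

In this section we prove Theorem 1.4. Write $s_i=\operatorname{vol}(S_i)$, and let $\chi_i$ be the unit vector with entries $\sqrt{d_v/s_i}$ on $S_i$ and $0$ elsewhere. Let $Q$ be the projection onto the span of $\chi_1,\dots,\chi_k$. Let $\Pi$ be the projection onto the bottom $k$ eigenvectors of the normalised Laplacian $\mathcal L$.

A random vector projected by $\Pi$ is, after normalising by degrees, nearly constant on each cluster. Its values on small clusters, however, are far larger than on big ones, and the errors caused by the former can hide the latter. We therefore amplify the random vectors gradually, and penalise a node once it has received enough signal.

### 5.1 Algorithm

We use two families of polynomials. Let $J=\lceil2/\sqrt\lambda\rceil$, so that $4/\lambda\le J^2\le12/\lambda$. Define a polynomial $R$ of degree $J-1$ by
$$R(1-\cos\varphi)=\frac1{J^2}\sum_{0\le i,j<J}\cos((i-j)\varphi)=\frac{1-\cos J\varphi}{J^2(1-\cos\varphi)}.$$
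Since $1-\cos j\varphi\le j^2(1-\cos\varphi)$, every $x\in[0,2]$ satisfies
$$0\le R(x)\le1,\qquad1-12x/\lambda\le R(x)\le\lambda/(2x).\tag{5.1}$$
Next, for a constant $\theta\in(0,1/2]$, let $q_{\theta,\delta}(x)=\mathbf P[\mathrm{Bin}(N,x)\le3\theta N/4]$. By Hoeffding's inequality, for a suitable degree $N=O(\log(1/\delta))$ this polynomial is at least $1-\delta$ on $[0,\theta/2]$ and at most $\delta$ on $[\theta,1]$. It maps $[0,1]$ into $[0,1]$.

Set $\theta=1/400$, $\delta=\varepsilon/(T+1)$, and $m=\lceil C\log(2k)\rceil$ for a large constant $C$. Define
$$\mathcal M=I-R(\mathcal L),\qquad\mathcal P=R(\mathcal L)\,q_{1/2,\delta}(\mathcal M),\qquad\sigma_t=2^{t-T}\,b\operatorname{vol}(V)/k.$$

**The Filtering step.** The nodes generate independent $n\times m$ matrices $\Xi_0,\dots,\Xi_T$ of standard Gaussians, each node holding its own rows. Let $K_0=\emptyset$. In stage $t=0,\dots,T$, let $W_t$ be the diagonal projection onto $K_t$ and put $A_t=(\mathcal M+W_t)/2$. Let $B_0=q_{\theta,n^{-10}}(A_0)$, let $B_t=q_{\theta,\delta}(A_t)$ for $t\ge1$, and let $Y_t=B_t\cdots B_0$. The nodes compute
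$$Z_t=\sqrt{\sigma_t/m}\ \mathcal P\,Y_t\,\Xi_t.$$
Node $v$ sets $h_t(v)$ to be its row of $Z_t$ divided by $\sqrt{d_v}$. The next penalised set is
$$K_{t+1}=\Big\{v:\sum_{t'\le t}\|h_{t'}(v)\|^2>9\Big\}.$$
The *signature* of $v$ is the concatenation $h(v)=(h_0(v),\dots,h_T(v))$.

**The Election step.** Let $\zeta=1/15$. Every node $v$ draws a *rank* from the exponential distribution of rate $d_v$, and creates a message containing its rank, identifier and signature. A node *accepts* a message if the signature in it is within distance $2\zeta$ of its own. For $\lceil CJ\log n\rceil$ rounds, every node sends to its neighbours the accepted message of least rank that it has seen. Its label is the identifier in the message it holds at the end.

In stage $t$, the nodes multiply all the matrices $Y_{t-1}\Xi_{t'}$ with $t'\ge t$ by $B_t$ in parallel, where $Y_{-1}=I$. Multiplication by $\mathcal L$ takes one round. Thus stage $0$ takes $O(J\log n)$ rounds, and every later stage takes $O(J\log(1/\delta))$ rounds. This gives the number of rounds and the message size in Theorem 1.4.

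### 5.2 Analysis of the Algorithm

We show that the signatures are concentrated around their cluster means, that these means are far apart, and that most of a cluster is joined by short paths of nodes with similar signatures. Notice that $K_t$ and $Y_t$ depend only on $\Xi_0,\dots,\Xi_{t-1}$, which we call *the past* of stage $t$.

Every $x$ in the range of $Q$ satisfies $x^\intercal\mathcal Lx\le2\rho(k)\|x\|^2$. Hence $\lambda_k\le2\varepsilon\lambda$ and $\|(I-\Pi)Q\|^2\le2\varepsilon$. As $\Pi$ and $Q$ have equal rank, also $\|(I-Q)\Pi\|^2\le2\varepsilon$. By (5.1), the bottom $k$ eigenvalues of $\mathcal M$ are at most $24\varepsilon$, and the others are at least $1/2$. Therefore
$$\|\mathcal P-\Pi\|=O(\varepsilon),\quad\|(I-Q)\mathcal P\|^2=O(\varepsilon),\quad\|(I-\mathcal P)Q\|^2=O(\varepsilon),\quad\|\mathcal L^{1/2}\mathcal P\|^2\le2\varepsilon\lambda.\tag{5.2}$$
For the last bound we used $xR(x)^2\le\lambda/2$.

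Put $\mathcal V\triangleq(1+2^{-T}b)\operatorname{vol}(V)$. The first lemma shows that the penalties keep the total signal small.

**Lemma 5.1.** $\mathbf E\sum_{t=0}^T\sigma_t\|Y_t\|_F^2=O(\mathcal V)$.

*Proof.* We have $\|Y_0\|_F^2\le k+1$, so the term $t=0$ is $O(\mathcal V)$.

Abbreviate $A=A_{t+1}$, $B=B_{t+1}$ and $W=W_{t+1}$. Then $\|A^{1/2}B\|^2\le\theta$, $W\preceq2A$ and $I-\Pi\preceq4A$. It follows that
$$\|BW\|+\|B(I-\mathcal P)\|\le\sqrt{2\theta}+2\sqrt\theta+O(\varepsilon)\le1/4.$$
Writing $I=(I-W)\mathcal P+W\mathcal P+(I-\mathcal P)$, we get $\|Y_{t+1}\|_F\le\|(I-W)\mathcal PY_t\|_F+\|Y_t\|_F/4$. Hence
$$\sigma_{t+1}\|Y_{t+1}\|_F^2\le4\sum_{v\notin K_{t+1}}d_v\nu_t(v)+\frac14\sigma_t\|Y_t\|_F^2,\tag{5.3}$$
where $\nu_t(v)$ is the expectation of $X_t\triangleq\|h_t(v)\|^2$ given the past.

Given the past, $X_t$ is $\nu_t(v)/m$ times a chi-squared variable with $m\ge2$ degrees of freedom. So $\mathbf P[X_t\le9]=O(\min\{1,1/\nu_t(v)\})$, while $\mathbf E\min\{X_t,9\}=\Omega(\min\{\nu_t(v),1\})$. Therefore
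$$\mathbf E\sum_t\nu_t(v)\mathbf 1_{v\notin K_{t+1}}\le O(1)\cdot\mathbf E\sum_t\min\{X_t,9\}\mathbf 1_{v\notin K_t}=O(1),$$
because the last sum never exceeds $18$. Summing (5.3) over $t$ proves the lemma. ∎

The second lemma shows that the filters do little harm to a vector that is mostly unpenalised.

**Lemma 5.2.** *Every $x$ satisfies $\|Y_t^\intercal x\|^2\ge(1-2\varepsilon)\|x\|^2-(2/\theta)\,x^\intercal A_tx$.*

*Proof.* Let $\Phi_j(x)=\|x\|^2-(2/\theta)x^\intercal A_jx$. In an eigenbasis of $A_j$, the coefficient of $\Phi_j$ at an eigenvalue $a$ is $1-2a/\theta$. Applying $B_j$ multiplies it by a number in $[0,1]$, and this number is at least $1-2\delta$ whenever the coefficient is positive. So $\Phi_j(B_jx)\ge\Phi_j(x)-2\delta\|x\|^2$. Also $\Phi_{j-1}\ge\Phi_j$, since $A_{j-1}\preceq A_j$. Applying these two facts for $j=t,\dots,0$ to $Y_t^\intercal x=B_0\cdots B_tx$ gives $\|Y_t^\intercal x\|^2\ge\Phi_t(x)-2(t+1)\delta\|x\|^2$. ∎

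Let $\bar h_i$ be the degree-weighted mean of $h$ on $S_i$. Its block for stage $t$ is $\bar h_{i,t}=\chi_i^\intercal Z_t/\sqrt{s_i}$. Let $U_i=\{v\in S_i:\|h(v)-\bar h_i\|\le\zeta\}$, and define
$$\psi_i(v)=\min\{1,\ 2-2\|h(v)-\bar h_i\|/\zeta\}\ \text{ for }v\in U_i,\qquad\psi_i(v)=0\ \text{ otherwise}.$$
We measure the quality of cluster $i$ by
$$\beta_i\triangleq\operatorname{vol}\{v\in S_i:\psi_i(v)<1\}+L_G(\psi_i)/\lambda.$$
On $S_i$, the function $\psi_i$ is a $(2/\zeta)$-Lipschitz function of $h$. The edges leaving $S_i$ add at most $\varepsilon\lambda s_i$ to $L_G(\psi_i)$. Hence
$$\sum_i\beta_i\le\frac4{\zeta^2}\sum_t\Big(\|(I-Q)Z_t\|_F^2+\frac{\|\mathcal L^{1/2}Z_t\|_F^2}\lambda\Big)+\varepsilon\operatorname{vol}(V),$$
and (5.2) and Lemma 5.1 give
$$\mathbf E\sum_i\beta_i=O(\varepsilon\mathcal V).\tag{5.4}$$
We call cluster $i$ *good* if $\beta_i\le\gamma s_i$, where $\gamma>0$ is a sufficiently small absolute constant.

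**Lemma 5.3.** *With probability at least $0.999$, all distinct good clusters $i,j$ satisfy $\|\bar h_i-\bar h_j\|\ge1/2$.*

*Proof.* Given the past, each of $\bar h_{i,t}$ and $\bar h_{i,t}-\bar h_{j,t}$ is a centred isotropic Gaussian vector in $\mathbb R^m$. There are at most $(T+1)k^2$ such vectors. By our choice of $m$, with probability $0.999$ all their squared norms are within a factor $2$ of their conditional expectations. We assume this event.

Let $t_i$ be the first stage with $\sigma_{t_i}\ge s_i$. Since $\|\mathcal PY_t\|\le1$, we have $\sum_{t<t_i}\|\bar h_{i,t}\|^2\le2\sum_{t<t_i}\sigma_t/s_i\le4$. Thus every $v\in K_{t_i}\cap S_i$ has $\|h(v)-\bar h_i\|>1$, and so $\operatorname{vol}(K_{t_i}\cap S_i)\le\beta_i$.

Let $i,j$ be good with $s_i\le s_j$, and put $t=t_i\le t_j$. The vector $x=\chi_i/\sqrt{s_i}-\chi_j/\sqrt{s_j}$ then satisfies $\|W_tx\|^2\le\gamma\|x\|^2$. By (5.1) and (5.2), the vector $x'=\mathcal Px$ satisfies $\|x'-x\|^2=O(\varepsilon)\|x\|^2$ and $x'^\intercal A_tx'=O(\gamma+\varepsilon)\|x\|^2$. For small $\gamma$ and $\varepsilon_0$, Lemma 5.2 gives
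$$\sigma_t\|Y_t^\intercal\mathcal Px\|^2\ge\sigma_t\|x\|^2/2\ge1/2.$$
The left-hand side is the conditional expectation of $\|\bar h_{i,t}-\bar h_{j,t}\|^2$. This squared distance is therefore at least $1/4$. ∎

**Lemma 5.4.** *Every good cluster $i$ has a set $X_i\subseteq U_i$ with $\operatorname{vol}(S_i\setminus X_i)=O(\beta_i+\varepsilon s_i)$ whose nodes are at pairwise distance $O(J\log n)$ in $G[U_i]$.*

*Proof.* Let $\mathcal L'$ be the principal submatrix of $\mathcal L$ on $U_i$. A vector $x$ supported on $U_i$ and orthogonal to $\chi_i$ has $Qx=0$, and hence $\|\Pi x\|^2\le2\varepsilon\|x\|^2$. So all eigenvalues of $\mathcal L'$ but the smallest are at least $0.9\lambda$.

The test vector $g(v)=\sqrt{d_v}\,\psi_i(v)$ shows that the smallest eigenvalue $\nu$ is at most $2\gamma\lambda$. Let $f$ be a corresponding unit eigenvector. By (5.1), $R(\nu)\ge0.9$, whereas $R\le5/9$ at the other eigenvalues. Hence, for some $N=O(\log n)$,
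$$\big\|(R(\mathcal L')/R(\nu))^N-ff^\intercal\big\|\le n^{-10}.$$
Let $X_i=\{v\in U_i:|f(v)|>n^{-5}\}$. For $u,v\in X_i$, the $(u,v)$ entry of $R(\mathcal L')^N$ is nonzero, so $u$ and $v$ are within distance $NJ$ in $G[U_i]$.

Write $g=\alpha f+z$ with $z\perp f$. Then $\alpha^2\le s_i$ and $\|z\|^2\le L_G(\psi_i)/(0.9\lambda)$. Every $v\notin X_i$ with $\psi_i(v)=1$ satisfies $d_v=g(v)^2\le2s_in^{-10}+2z(v)^2$. Summing over these nodes gives the volume bound. ∎

*Proof of Theorem 1.4.* Fix signatures for which the conclusion of Lemma 5.3 holds. For each good $i$, let $O_i=\{v\in V:\|h(v)-\bar h_i\|\le3\zeta\}$. These sets are disjoint, since $6\zeta<1/2$.

Nodes of $U_i$ accept every message created in $U_i$, and no message created outside $O_i$. Suppose that the node of least rank in $O_i$ belongs to $X_i$. Its message then spreads through $G[U_i]$ unhindered, and by Lemma 5.4 all of $X_i$ outputs its identifier. Different clusters obtain different labels in this way.

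The node of least rank in $O_i$ lies outside $X_i$ with probability $\operatorname{vol}(O_i\setminus X_i)/\operatorname{vol}(O_i)$. So the expected misclassified volume within $X_i$ is at most $\operatorname{vol}(O_i\setminus X_i)$. The total expected misclassified volume is thus at most
$$2\operatorname{vol}\Big(V\setminus\bigcup_{i\text{ good}}X_i\Big)=O\Big(\sum_i\beta_i+\varepsilon\operatorname{vol}(V)\Big).$$
Here we used Lemma 5.4, and the fact that $s_i<\beta_i/\gamma$ when $i$ is not good. The theorem follows from (5.4) and Markov's inequality. ∎

## 6 Lower Bounds

In this section we prove Theorems 1.3 and 1.5. We give each node an independent *seed*, consisting of a uniform identifier, a uniform ordering of its incident edges, and its coins. We extend the algorithm arbitrarily to views containing repeated identifiers. For large $n$, an algorithm that succeeds with probability $0.99$ on distinct identifiers succeeds with probability $0.98$ over the seeds.

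### 6.1 Sparsification

We use the graphs of Lubotzky, Phillips and Sarnak [LPS88]. Let $p<q$ be primes congruent to $1$ modulo $4$, with $p$ a quadratic residue modulo $q$. Then there is a connected $d$-regular graph with $d=p+1$, with $q(q^2-1)/2$ nodes and girth at least $2\log_pq$, whose adjacency eigenvalues other than $d$ have absolute value at most $2\sqrt d$.

By Linnik's theorem, there is a prime $q\equiv1\pmod{4p^j}$ with $q=p^{O(j)}$. It is admissible by quadratic reciprocity. Thus for every $j\ge1$ we obtain such a graph $X_j$, of girth greater than $2j$, with between $p^j$ and $p^{O(j)}$ nodes.

Let $B=X_{r+1}$, and let $s=d^{O(r)}$ be its number of nodes. For $F\subseteq E(B)$, the *lift* $B_F$ has node set $V(B)\times\{0,1\}$. An edge $\{u,v\}\in F$ joins $(u,i)$ to $(v,i)$ for $i=0,1$, and any other edge $\{u,v\}$ of $B$ joins $(u,i)$ to $(v,1-i)$. The lift is $d$-regular and has girth greater than $2r+2$.

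**Lemma 6.1.** *If $d$ is large and $|F|\le|E(B)|/20$, then $\lambda_2(B_F)\ge1/20$.*

*Proof.* Let $\mathbf A$ and $\mathbf A_F$ be the adjacency matrices of $B$ and $F$. The adjacency eigenvalues of $B_F$ are those of $\mathbf A$ together with those of $2\mathbf A_F-\mathbf A$.

Suppose that a unit vector $x$ has $x^\intercal(2\mathbf A_F-\mathbf A)x>0.95d$. Then $|x|^\intercal\mathbf A|x|>0.95d$, where $|x|$ is taken entrywise. Write $|x|=\alpha\mathbf 1+z$ with $z\perp\mathbf 1$. We have $\alpha^2\le1/s$, and the eigenvalue bound for $B$ gives $\|z\|^2\le0.1$. Hence
$$x^\intercal\mathbf A_Fx\le\sum_v\deg_F(v)\,x_v^2\le\frac{4|F|}s+2d\|z\|^2\le0.3d.$$
It follows that $x^\intercal(2\mathbf A_F-\mathbf A)x\le0.6d+2\sqrt d$, which is a contradiction. ∎

*Proof of Theorem 1.3.* Fix the parameters $n,k,\lambda$ given to the algorithm. Whether an edge is kept depends only on the seeds within distance $r$ of its endpoints. In a $d$-regular graph of girth greater than $2r+2$, this neighbourhood is always the same tree. So every edge of every such graph is kept with the same probability $\pi$. If one such graph is a valid input, counting its kept edges gives
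$$\pi\le2\Delta/d+0.02.\tag{6.1}$$

(1) Choose $p=\Theta(\lambda^{-c'/r})$, with the constant $c'$ so small that $4s^2d\le1/\lambda$. Let $F$ contain all edges of $B$ but one. Since $d$ is even, $B$ has no bridge. So $B_F$ is connected, and its two sheets are joined by exactly two edges. A connected unweighted graph has $\lambda_2\ge1/(\text{diameter}\cdot\text{volume})$ [Chu97, Lemma 1.9], and hence $\lambda_2(B_F)\ge\lambda$.

Let $j$ be least with $p^j\ge N$, and notice that $j\ge r+1$. Let $G$ be the disjoint union of $B_F$ and $X_j$. It has between $N$ and $N^{O(1)}$ nodes, and $\lambda_3(G)\ge\lambda$. A successful run keeps one of the two edges between the sheets, so $2\pi\ge0.98$. By (6.1), $\Delta\ge d/5$.

(2) Let $p$ be large, and put $k=2^{sd2^s}$ and $n=2sk$. Then $\log\log n=O(s)=d^{O(r)}$, so it suffices to rule out $\Delta\le d/400$. Assume that $\Delta\le d/400$.

By Lemma 6.1, $k$ disjoint copies of $B_F$ form a valid input whenever $|F|\le|E(B)|/20$. So (6.1) gives $\pi\le1/40$. Now run the same local rule on $B$ itself. With probability at least $1/2$ it keeps at most $|E(B)|/20$ edges. Hence some fixed set $F$ with at most this many edges is the output with probability at least $2^{-sd}$. Let $f(\xi)$ be the indicator that the seeds $\xi=(\xi_v)_{v\in V(B)}$ produce $F$.

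In $B_F$, let $\xi_v^i$ be the seed of $(v,i)$. Applying the Cauchy–Schwarz inequality once for each of the $s$ coordinates gives
$$\mathbf E\prod_{\omega\in\{0,1\}^{V(B)}}f\big((\xi_v^{\omega_v})_v\big)\ge(\mathbf Ef)^{2^s}\ge1/k.$$
Suppose that the product equals $1$. The neighbourhood of any edge of $B_F$ projects isomorphically into $B$, and its seeds agree with one of the mixtures $\omega$. So exactly the lifts of the edges of $F$ are kept, and the two sheets become disconnected.

Among $k$ disjoint copies of $B_F$, this happens to at least one copy with probability at least $1-1/e$. The output then has more than $k$ components, which contradicts the success probability. ∎

### 6.2 Clustering

*Proof of Theorem 1.5.* Take a $3$-regular expander on $N$ nodes whose random walk has second eigenvalue at most $1-\eta$, for a constant $\eta>0$. Replace every edge by a path of length $J$, and call the result $X$.

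Consider an eigenfunction $x$ of the random walk on $X$ with eigenvalue $\cos\varphi$, where $0<\varphi<\pi/J$. Along each path it satisfies
$$x_j=\frac{x_0\sin((J-j)\varphi)+x_J\sin(j\varphi)}{\sin(J\varphi)}.$$
Substituting this into the eigenvalue equation at the original nodes shows that $\cos(J\varphi)$ is an eigenvalue of the walk on the expander. So $\cos(J\varphi)\le1-\eta$, and $\lambda_2(X)=\Omega(1/J^2)$.

Choose $J=\Theta(1/\sqrt\lambda)$ such that $\lambda_2(X)\ge\lambda$, and choose $N=\Theta(n/J)=\Omega(\sqrt n)$. Let $G$ consist of two disjoint copies of $X$. Pick $u$ and $v$ independently from the first copy, with probabilities proportional to their degrees, and let $v'$ be the node of the second copy corresponding to $v$. The labels $\ell$ returned by a successful algorithm satisfy
$$\mathbf P[\ell_u=\ell_v]\ge0.9,\qquad\mathbf P[\ell_u=\ell_{v'}]\le0.1.$$

Suppose that the algorithm takes $t\le(J/4)\log_2N$ rounds. A ball of radius $2t$ has volume $O(J\sqrt N)$, while $X$ has volume $3JN$. So $u$ and $v$ are at distance greater than $2t$ with probability $1-o(1)$. For any such pair, $\ell_u$ and $\ell_v$ depend on disjoint sets of seeds, and hence $(\ell_u,\ell_v)$ has the same distribution as $(\ell_u,\ell_{v'})$. The two probabilities above then differ by $o(1)$, which is a contradiction. ∎
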